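\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{{\mathbb R}}
\numberwithin{equation}{section}

\begin{document}
\title[Existence regions and a transcendental critical curve]
{Existence regions and a transcendental critical curve for a system of $p$-$q$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J92, Secondary 35B33, 34C37}
\keywords{$m$-Laplacian, critical curve, sliding method}

\begin{abstract}
We study positive radial solutions of $-\Delta_pu=v^\delta$, $-\Delta_qv=u^\mu$ in a ball of $\RR^N$ with zero boundary values. For all $1<p,q<N$ we give explicit regions of existence and nonexistence. The existence region enlarges that of Cl\'ement, Garc\'{\i}a-Huidobro, Guerra and Man\'asevich, and it is optimal both for $p=q=2$ and for $p=q$, $\delta=\mu$. We determine the critical curve asymptotically as $N\to\infty$ and as $q\to1$. We also prove that the critical hyperbola has no algebraic counterpart: for each $p$ and all but countably many $q$, the critical curve is transcendental.
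\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B_R$ be the ball of radius $R$ about the origin of $\RR^N$, $N\ge2$, and let $p,q>1$ and $\delta,\mu>0$. This paper deals with the problem
\[
\begin{gathered}
-\Delta_pu=v^\delta,\quad-\Delta_qv=u^\mu,\quad u,v>0\quad\text{in }B_R,\\
u=v=0\quad\text{on }\partial B_R,
\end{gathered}\tag{$S_R$}
\]
where $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. Solutions are always understood to be radial and of class $C^1$, so that $u',v'\le0$ and
\begin{equation}\label{rad}
r^{N-1}|u'|^{p-1}=\int_0^rs^{N-1}v^\delta ds,\qquad
r^{N-1}|v'|^{q-1}=\int_0^rs^{N-1}u^\mu ds .
\end{equation}
A positive decreasing solution of \eqref{rad} on $[0,\infty)$ is a \emph{ground state}. We assume throughout that the system is superhomogeneous:
\begin{equation}\label{sup}
d:=\delta\mu-(p-1)(q-1)>0.
\end{equation}
We write $p',q'$ for the conjugate exponents and put
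\[
a=\frac{N-p}{p-1},\quad b=\frac{N-q}{q-1},\quad
\alpha=\frac{p(q-1)+\delta q}{d},\quad\beta=\frac{q(p-1)+\mu p}{d}.
\]
The scaling $(\lambda^\alpha u(\lambda r),\lambda^\beta v(\lambda r))$ shows that solvability does not depend on $R$. The following result goes back to \cite{CMM,CFMT}; see \cite[Proposition 1.1]{CGGM}.

\begin{proposition}\label{gs}
If there is no ground state, then $(S_R)$ has a solution.
\end{proposition}

It applies whenever $\max\{p,q\}\ge N$, so from now on $1<p,q<N$. By Cl\'ement, Man\'asevich and Mitidieri \cite{CMM}, it also applies if
\begin{equation}\label{serrin}
\alpha\ge a\quad\text{or}\quad\beta\ge b.
\end{equation}

The exact condition for existence is known in three cases, all variational. For $p=q=2$ it is $\frac1{\delta+1}+\frac1{\mu+1}>\frac{N-2}N$, the region under the critical hyperbola \cite{CFM,Mi,PV}. For $p=q$ and $\delta=\mu$ the system reduces to one equation, and the condition is $\delta+1<\frac{Np}{N-p}$ \cite{O}. For $\delta=\mu=1$ it is $\frac1p+\frac1q<1+\frac2N$ \cite[Theorem 1.6]{BG}.

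Outside these cases, the best explicit result beyond \eqref{serrin} that we know of is the main theorem of Cl\'ement, Garc\'{\i}a-Huidobro, Guerra and Man\'asevich \cite{CGGM}. It gives a solution if
\begin{equation}\label{old}
\frac N{\delta+1}+\frac N{\mu+1}>
\begin{cases}\max\{a,b\},&\frac{2N}{N+1}<p,q\le2,\\[2pt]
N-\min\{p',q'\},&2\le p,q<N.\end{cases}
\end{equation}
This leaves out many pairs $(p,q)$, among them all those with $p<2<q$, and it misses the Sobolev exponent when $p=q\ne2$ and $\delta=\mu$. Our first theorem removes both defects.

Set $D=b\delta$ and $M=a\mu$. We have
\begin{equation}\label{K}
K:=\frac{\delta\mu}{(p-1)(q-1)}=\Bigl(1+\frac{p'}\alpha\Bigr)\Bigl(1+\frac{q'}\beta\Bigr),
\end{equation}
so $DM\le N^2$ implies \eqref{serrin}. Hence only the case $DM>N^2$ is of interest. In that case let
\[
\kappa=\tfrac12\Bigl(D+M-\sqrt{(D-M)^2+4N^2}\Bigr)>0
\]
be the smaller root of $(D-\kappa)(M-\kappa)=N^2$, and let
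\[
(\gamma_1,\gamma_2)=\begin{cases}
(D-N,\ M-N)&\text{if }D,M\ge N,\\
\bigl(\kappa+\frac{\kappa M}{N-\kappa},\ 0\bigr)&\text{if }M<N,\\
\bigl(0,\ \kappa+\frac{\kappa D}{N-\kappa}\bigr)&\text{if }D<N.
\end{cases}
\]
These quantities are continuous in $(\delta,\mu)$.

\begin{theorem}\label{main}
Let $1<p,q<N$ and $DM>N^2$. Let $k_-$ and $k_+$ be the least and the greatest of the four numbers
\[
p',\qquad q',\qquad p+(2-p)\gamma_1,\qquad q+(2-q)\gamma_2 .
\]
\begin{enumerate}
\item If $\kappa<k_-$, then $(S_R)$ has a solution.
\item If $\kappa\ge k_+$, then $(S_R)$ has no solution.
\end{enumerate}
\end{theorem}

\begin{remark}\label{cmp}
If $(p,q)\ne(2,2)$ and $DM>N^2$, then \eqref{old}, even with equality allowed, implies $\kappa<k_-$. This is checked in the appendix. For every $p,q$, part (1) applies near the corner $D=M=N$ of the region \eqref{serrin}, so it always goes beyond that region.

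For $p=q=2$ all four numbers equal $2$, and $\kappa=2$ is the critical hyperbola. For $p=q$ and $\delta=\mu$ we have $\gamma_1=\gamma_2=\kappa=a\delta-N$, and the two conditions become $\delta+1<\frac{Np}{N-p}$ and $\delta+1\ge\frac{Np}{N-p}$. The theorem is therefore optimal in both cases. As a further example, for $N=4$, $p=q=1.9$ and $\mu=2$, the two theorems of \cite{CGGM} place the critical $\delta$ in $[3,\,6.2]$, and Theorem \ref{main} places it in $[3.38,\,4.2]$.
\end{remark}

In general a gap remains between (1) and (2). The next two theorems locate the threshold in two limits. Put
\begin{gather*}
A=(p-1)(a-\alpha)=N-\delta\beta,\qquad B=(q-1)(b-\beta)=N-\mu\alpha,\\
H=\frac1A+\frac1B-\frac1\alpha-\frac1\beta .
\end{gather*}
The exponents not covered by \eqref{serrin} are parametrized by $(\alpha,\beta)\in(0,a)\times(0,b)$. On this rectangle, each of the three known exact conditions is equivalent to $H>0$.

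\begin{theorem}\label{largeN}
Given $p,q>1$ and $\varepsilon>0$, there are $C$ and $N_0$ with the following property. If $N\ge N_0$ and $\alpha/a,\ \beta/b\in[\varepsilon,1-\varepsilon]$, then $(S_R)$ has a solution when $H\ge CN^{-2}$ and has none when $H\le-CN^{-2}$.
\end{theorem}

The four terms of $H$ are of order $1/N$, so the relative error here is $O(1/N)$.

For fixed $N$ and $p$, let $\delta_c(q,\mu)$ be the supremum of those $\delta$ for which \eqref{sup} holds and $(S_R)$ has a solution. Define
\[
u_0(r)=\begin{cases}\frac1p\bigl(N-(N-p)r^{p'}\bigr),&r\le1,\\ r^{-a},&r\ge1,\end{cases}
\qquad V_\mu(r)=\int_0^rs^{N-1}u_0^\mu\,ds.
\]
Let $\mu_*$ be the unique root of $(N-1)V_\mu(1)=1$. We shall see that $\mu_*>1/a$.

\begin{theorem}\label{qto1}
Let $1<p<N$. Then $\delta_c(q,\mu)<\infty$ if and only if $a\mu>q$. If $\mu>\mu_*$, then $\delta_c(q,\mu)\to0$ as $q\to1$. If $1/a<\mu<\mu_*$, then
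\[
\lim_{q\to1}(q-1)\log\delta_c(q,\mu)=I(\mu):=\log\max_{r\ge1}\frac{V_\mu(r)}{r^{N-1}V_\mu(1)}>0 .
\]
\end{theorem}

One would like to have, for all $p$ and $q$, a critical hyperbola or at least an algebraic criterion such as $H>0$. Our last result shows that none exists.

\begin{theorem}\label{trans}
Let $1<p<N$. For each $k$, the values of $q$ for which the boundary of the region of existence in the $(\delta,\mu)$-plane lies on an algebraic curve of degree at most $k$ have no accumulation point in $(1,N)$. In particular, for all but countably many $q\in(1,N)$ this boundary lies on no algebraic curve.
\end{theorem}

Section \ref{proofs} contains a comparison lemma, the construction of an auxiliary orbit, and the proofs of the theorems. We work with the quadratic system of Bidaut-V\'eron and Giacomini \cite{BG} and treat its orbits like travelling fronts, using the sliding idea of Berestycki and Nirenberg \cite{BN}. The appendix proves the analyticity of $\delta_c$, which is needed for Theorem \ref{trans}, and the first claim of Remark \ref{cmp}.

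\section{A sliding lemma and proofs of the main results}\label{proofs}

Following \cite{BG}, we set $t=\log r$ and
\[
X=-\frac{ru'}u,\qquad Z=\frac{rv^\delta}{|u'|^{p-1}},\qquad
Y=-\frac{rv'}v,\qquad W=\frac{ru^\mu}{|v'|^{q-1}} .
\]
Then $\Xi=(X,Z,Y,W)$ solves the system $\Xi'=F(\Xi)$ given by
\begin{equation}\label{LV}
\begin{aligned}
X'&=X\Bigl(X-a+\frac Z{p-1}\Bigr),&\qquad Z'&=Z(N-\delta Y-Z),\\
Y'&=Y\Bigl(Y-b+\frac W{q-1}\Bigr),& W'&=W(N-\mu X-W).
\end{aligned}
\end{equation}
Note that $N/(p-1)-a=p'$. By \eqref{rad},
\begin{equation}\label{rep}
\frac1{Z(t)}=\int_0^\infty\exp\Bigl(-N\sigma+\delta\int_{t-\sigma}^tY\Bigr)d\sigma,
\end{equation}
and the same formula holds with $(W,\mu X)$ in place of $(Z,\delta Y)$.

A \emph{curve} is a bounded, locally Lipschitz map $\Xi$, defined on $\RR$ or on some $(-\infty,T]$, with $X,Y\ge0$ and $0\le Z,W\le N$. Inequalities between vectors are meant componentwise and almost everywhere. We call a curve
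\begin{itemize}
\item \emph{upper} if $X,Y>0$ and $\Xi'\le F(\Xi)$;
\item \emph{lower} if $Z,W>0$, $\Xi'\ge F(\Xi)$, and $X=O(e^{p't})$, $Y=O(e^{q't})$, $Z,W\to N$ as $t\to-\infty$.
\end{itemize}
A solution of $(S_R)$ gives a curve that is both upper and lower on $(-\infty,T]$ for each $T<\log R$, and $X,Y\to\infty$ as $t\to\log R$.

\begin{lemma}\label{slide}
Let $\underline\Xi$ be a lower curve on $(-\infty,S]$ and $\overline\Xi$ an upper curve on $(-\infty,T]$, with $\sup\underline X<\overline X(T)$ and $\sup\underline Y<\overline Y(T)$. Then, for all $t\le T$ and $\tau\le S-T$,
\begin{align}
\underline X(t+\tau)&\le\overline X(t),&\underline Y(t+\tau)&\le\overline Y(t),\label{s1}\\
\underline Z(t+\tau)&\ge\overline Z(t),&\underline W(t+\tau)&\ge\overline W(t).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
We have $\overline X'\le\overline X(\overline X+p')$. Hence $\overline X(t+h)\le e^{Ch}\overline X(t)$ for $h\ge0$. Also $e^{p't}(1/\overline X+1/p')$ is nondecreasing, so $\overline X\ge ce^{p't}$. Similar bounds hold for $\overline Y$. Thus \eqref{s1} holds for all sufficiently negative $\tau$, and it is a closed condition on $\tau$.

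Suppose that \eqref{s1} holds for some $\tau$, and evaluate $\underline\Xi$ at $t+\tau$. The quotient $\overline Z/\underline Z$ is nonincreasing wherever it exceeds $1$, and its upper limit at $-\infty$ is at most $1$. The same is true of $\overline W/\underline W$, and \eqref{s2} follows.

Therefore $\phi=1-\underline X/\overline X\ge0$ satisfies $\phi'\le\underline X\phi$. Since $\phi(T)>0$ and $\underline X$ is integrable, $\phi\ge c>0$. For small $h>0$ with $\tau+h\le S-T$ we get
\[
\underline X(t+\tau+h)\le(1-c)\overline X(t+h)\le\overline X(t)\qquad(t\le T-h),
\]
while $\overline X>\sup\underline X$ on $[T-h,T]$. The argument for $Y$ is identical. So \eqref{s1} holds for $\tau+h$, and by continuation for all $\tau\le S-T$.
\end{proof}

\begin{lemma}\label{crit}
Let $Y_*=b-(N-M)_+/(q-1)$.
\begin{enumerate}
\item[(a)] If there is a lower curve on $\RR$ with $X\not\equiv0$, then $(S_R)$ has no solution.
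\item[(b)] If there is an upper curve on $(-\infty,T]$ with $\inf X<\alpha$, $X(T)>a$ and $Y(T)>Y_*$, then $(S_R)$ has a solution.
\item[(c)] Suppose that for some $\sigma>1$ the exponents $(\sigma\delta,\sigma\mu)$ admit an upper curve on $\RR$ which has a limit at $+\infty$, with $X(-\infty)=0$, $X(\infty)=a$ and $Y(\infty)>0$. Then $(S_R)$ has a solution for $(\delta,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A solution would be an upper curve with $\inf\overline X=0$ and with $\overline X(T),\overline Y(T)$ as large as we like. Lemma \ref{slide}, with $S$ arbitrary, would give $\sup X\le\inf\overline X=0$.

(b) Denote the given curve by $\overline\Xi$, and suppose that $\Xi$ comes from a ground state. Since $X'\ge X(X-a)$ and $X$ does not blow up, $X\le a$. By \eqref{rep}, $W\ge(N-M)_+$. So $Y'\ge Y(Y-Y_*)$, and $Y\le Y_*$ for the same reason. Thus $\Xi$ is a lower curve on $\RR$, and Lemma \ref{slide} gives $\sup X\le\inf\overline X<\alpha$. Hence $r^\alpha u\to\infty$. This is impossible, because
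\[
(r^\alpha u)^d=(X^{p-1}Z)^{q-1}(Y^{q-1}W)^\delta
\]
is bounded. Now apply Proposition \ref{gs}.

(c) The inequalities for $W'$ and $Y'$ give in turn $W(\infty)\le(N-M)_+$ and $Y(\infty)\ge Y_*$. So $(\sigma X,Z,\sigma Y,W)$, which is an upper curve for $(\delta,\mu)$, satisfies (b) for large $T$.
\end{proof}

\begin{remark}\label{mono}
A ground state gives a curve as in (a), so it excludes a solution of $(S_R)$. (For Pucci operators such an exclusion principle is proved in \cite{MNP}.) Conversely, if $(S_R)$ has no solution, Proposition \ref{gs} provides a curve as in (a). A lower curve remains lower when $\delta$ and $\mu$ increase. Hence nonexistence passes to larger exponents.
\end{remark}

The curves used for Theorem \ref{main} come from the auxiliary system
\begin{equation}\label{aux}
\begin{aligned}
x'&=x(\kappa+nx-Nz),&\qquad z'&=(1-z)(Dy-Nz),\\
y'&=y(\kappa+ny-Nw),& w'&=(1-w)(Mx-Nw),
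\end{aligned}
\end{equation}
where $n=N-\kappa$. For $n>0$ this is a rescaling of \eqref{LV} for two Laplacians in the real dimension $2N/\kappa$, on the critical hyperbola. We allow $n\le0$ as well. For a function $f$ with values in $(0,1)$ we write $g_f=f'/(f(1-f))$.

\begin{lemma}\label{ref}
Let $D\ge M$ and $DM>N^2$. Then \eqref{aux} has a solution $\RR\to(0,1)^4$ which is $O(e^{\kappa t})$ at $-\infty$, has a limit at $+\infty$, and satisfies
\[
\kappa\le g_x\le\gamma_1,\qquad\gamma_2\le g_y\le\kappa .
\]
\end{lemma}

\begin{proof}
Write $D=\kappa+Ns$ and $M=\kappa+N/s$ with $s\ge1$. If $s=1$, take all four components equal to $e^{\kappa t}/(1+e^{\kappa t})$. Assume $s>1$.

\emph{Step 1: identities.} The linearization at the origin is diagonalizable, with eigenvalues $\kappa,\kappa,-N,-N$. For $\theta\in(0,1]$ there is a unique solution on the unstable manifold with $e^{-\kappa t}(x,y)\to(\theta,1-\theta)$ as $t\to-\infty$, and it depends continuously on $\theta$. Let $T_\theta\le\infty$ be the first time at which $x$ or $y$ equals $1$. For $\theta<1$ and $t<T_\theta$ all components lie in $(0,1)$, and
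\begin{gather*}
g_x+n=N\frac{1-z}{1-x},\qquad g_y+n=N\frac{1-w}{1-y},\\
g_z+N=\frac{Dy}z,\qquad g_w+N=\frac{Mx}w .
\end{gather*}
In particular $g_x-\kappa$ has the sign of $x-z$, and $g_y-\kappa$ has the sign of $y-w$. All four $g$'s tend to $\kappa$ at $-\infty$. Logarithmic differentiation gives
\begin{equation}\label{g}
\begin{aligned}
\frac{g_x'}{g_x+n}&=xg_x-zg_z,&\quad\frac{g_z'}{g_z+N}&=(1-y)g_y-(1-z)g_z,\\
\frac{g_y'}{g_y+n}&=yg_y-wg_w,&\frac{g_w'}{g_w+N}&=(1-x)g_x-(1-w)g_w .
\end{aligned}
\end{equation}
The function $Q=z/y+sw/x-1-s$ is a form of the Pohozaev function of \cite{Mi,BG}. It satisfies $Q'=(Nz+Nw-N-\kappa)Q$ and is bounded at $-\infty$. Hence $Q\equiv0$, that is,
\begin{equation}\label{cons}
\frac zy+s\frac wx=\frac D{g_z+N}+\frac{sM}{g_w+N}=1+s .
\end{equation}
So $g_z$ is a strictly decreasing function of $g_w$. Each of the pairs $(g_z,g_w)=(\kappa,\kappa)$, $(\gamma_1,\gamma_2)$, $(D-N,M-N)$ satisfies \eqref{cons}. Since $M-N\le\gamma_2<\kappa$, we have $\kappa<\gamma_1\le D-N$.

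\emph{Step 2: if $g_x<\kappa$ or $g_y>\kappa$ at $t_0$, then $g_w<\kappa<g_z$ at $t_0$.} Whenever $g_x\le\kappa\le g_w$ we have $w<x$, and so $g_w'<0$. Suppose that $g_x<\kappa\le g_w$ at $t_0$, and let $(t_1,t_0]$ be the maximal interval on which this holds. Since $g_w$ decreases strictly there and $g_w(-\infty)=\kappa$, the time $t_1$ is finite. At $t_1$ we have $g_w>\kappa$, hence $g_x=\kappa$, $x=z$ and $g_z<\kappa$. Then $g_x'(t_1)>0$, which is absurd.

The case $g_z\le\kappa<g_y$ is excluded in the same way. Indeed, $g_z\le\kappa\le g_y$ implies $z>y$ and $g_z'>0$, while $g_y=\kappa<g_w$ implies $g_y'<0$.

From Step 2 and \eqref{g} we obtain
\begin{equation}\label{pers}
g_x<\kappa\ \Rightarrow\ g_x'<0,\qquad\quad g_y>\kappa\ \Rightarrow\ g_y'\ge y(g_y-\kappa)^2 .
\end{equation}

\emph{Step 3: shooting.} If $T_\theta<\infty$, then $z,w<1$ at $T_\theta$. By \eqref{cons} only one of $x,y$ equals $1$ there, and it crosses this value transversally. So the set $\Theta$ of those $\theta$ with $T_\theta<\infty$ and $x(T_\theta)=1$, and the corresponding set for $y$, are disjoint and open in $(0,1]$. For $\theta=1$ we have $y=z=0$, and thus $1\in\Theta$.

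If $\theta\in\Theta$ and $\theta<1$, then $x>z$ near $T_\theta$, so $x\ge z$ throughout by \eqref{pers}. Letting $t\to-\infty$ gives $\theta>1/2$. Take $\theta=\inf\Theta\in[1/2,1)$. It belongs to neither open set, so $T_\theta=\infty$. By continuity $x\ge z$. Hence $g_x\ge\kappa$ and $x$ increases to $1$. Moreover $g_y\le\kappa$, that is $y\le w$, since otherwise $g_y$ would blow up in finite time by \eqref{pers}.

\emph{Step 4: the remaining bounds.} If $g_w=\gamma_2$ at some time, then $g_w=0$ or $w=x$ there, and in both cases $g_w'>0$. Therefore $g_w>\gamma_2$ on $\RR$. It follows that $w'>0$, $w<x$ and $g_z<\gamma_1$.

Where $g_x>\gamma_1$ we now have $g_x'\ge x(g_x-\gamma_1)^2$, which would cause blow-up. So $g_x\le\gamma_1\le D-N$, and this gives $1-z\le s(1-x)$. By \eqref{cons},
\[
z-y=s(x-w)y/x\le s(x-w).
\]
Adding the last two inequalities yields $1-y\le s(1-w)$, that is, $g_y\ge M-N$.

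It remains to prove $g_y\ge0$ when $M<N$, in which case $n>0$. As long as $y'<0$ we have $(y'/y)'=ny'-Nw'<0$. So if $y'<0$ at some time, then $y\to0$, and $z\le(1+s)y\to0$. This contradicts $1-z\le s(1-x)\to0$. Finally, $x,y,w$ are monotone and $z\to1$, so the limit at $+\infty$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exchanging the two equations if necessary, assume $D\ge M$. With the solution of Lemma \ref{ref}, set
\[
\Xi=\bigl(ax,\ N(1-z),\ by,\ N(1-w)\bigr).
\]
The equations for $Z$ and $W$ in \eqref{LV} hold exactly, and
\begin{align*}
X'-X\Bigl(X-a+\frac Z{p-1}\Bigr)&=\frac{X(1-x)}{p-1}\bigl[\kappa-p-(2-p)g_x\bigr],\\
Y'-Y\Bigl(Y-b+\frac W{q-1}\Bigr)&=\frac{Y(1-y)}{q-1}\bigl[\kappa-q-(2-q)g_y\bigr].
\end{align*}
The first square bracket lies between $(p-1)(\kappa-p')$ and $\kappa-p-(2-p)\gamma_1$. The second lies between $(q-1)(\kappa-q')$ and $\kappa-q-(2-q)\gamma_2$.

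If $\kappa\ge k_+$, both are nonnegative. Since $\kappa\ge p',q'$, the curve $\Xi$ is lower, and Lemma \ref{crit}(a) gives (2).

If $\kappa<k_-$, both are negative. Then $\Xi$ is an upper curve with $X(-\infty)=0$, $X(\infty)=a$ and $Y(\infty)>0$. The strict inequality $\kappa<k_-$ persists for $(\sigma\delta,\sigma\mu)$ with $\sigma>1$ close to $1$. We carry out the construction for these exponents, and Lemma \ref{crit}(c) gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeN}]
Constants depend only on $p,q,\varepsilon$. For large $N$ the numbers $\alpha,\beta,A,B$ are comparable to $N$, and $A,B\le(1-\varepsilon)N$. The exponents $\delta,\mu$ are comparable to $1$, and $1<K\le1+O(1/N)$ by \eqref{K}.

We look for a curve that is affine in $\tau=e^{\lambda t}$, where $\lambda$ has the sign of $H$. For $f(\tau)=\phi+c(\tau-1)$ with $\phi>0$ and $\phi>c$, let
\[
\ell[f]=\frac c\phi+\frac{c(\phi-c)}{\phi^2}(\tau-1).
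\]
This is the tangent at $\tau=1$ to $c\tau/f=1-(\phi-c)/f$, which is concave where $f>0$. So, where $f>0$,
\begin{equation}\label{tan}
\frac d{dt}\log f\le\lambda\ell[f]\ \text{ if }\lambda>0,\qquad
\frac d{dt}\log f\ge\lambda\ell[f]\ \text{ if }\lambda<0 .
\end{equation}
Put $(e_1,\dots,e_5)=(\alpha,A,\beta,B,\alpha)$ and $(m_1,\dots,m_4)=(p-1,\frac1\delta,q-1,\frac1\mu)$. Define $f_j=\phi_j+c_j(\tau-1)$ by $\phi_1=\alpha$, $c_1=\eta N\operatorname{sign}H$ and
\[
f_{j+1}-e_{j+1}=-m_j\bigl(f_j-e_j+(-1)^j\lambda\ell[f_j]\bigr),\qquad1\le j\le4 .
\]
Equivalently,
\begin{equation}\label{chain}
\begin{aligned}
\lambda\ell[f_1]&=f_1-a+\frac{f_2}{p-1},&\quad\lambda\ell[f_2]&=N-\delta f_3-f_2,\\
\lambda\ell[f_3]&=f_3-b+\frac{f_4}{q-1},&\lambda\ell[f_4]&=N-\mu f_5-f_4 .
\end{aligned}
\end{equation}
Fix $\eta>0$ small. As long as $|\lambda|/N$ is small, we have $\phi_j=e_j+O(|\lambda|)$, the $c_j$ alternate in sign, and $0<f_j(0)<N$. Moreover
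\[
\frac{c_{j+1}}{c_j}=-m_j\Bigl(1+(-1)^j\lambda\frac{\phi_j-c_j}{\phi_j^2}\Bigr),
\]
and the ratios $r_j=(\phi_j-e_j)/c_j$ satisfy $r_1=0$ and
\[
r_{j+1}=\bigl(r_j+(-1)^j\lambda/\phi_j\bigr)\bigl(1+O(|\lambda|/N)\bigr).
\]
Since $m_1m_2m_3m_4=1/K$, these relations give
\[
K\frac{c_5}{c_1}=1+\lambda H+\sum_{j=1}^4\frac{|\lambda c_j|}{\phi_j^2}+O\Bigl(\frac{\lambda^2}{N^2}\Bigr),\qquad
r_5=\lambda H+O\Bigl(\frac{\lambda^2}{N^2}\Bigr).
\]
Here $\lambda H\ge0$, and the sum is at least a constant times $|\lambda|/N$. So there is a constant $\Lambda$ such that, for large $N$, $c_5/c_1>1$ at $|\lambda|=\Lambda$. At $\lambda=0$ we have $c_5/c_1=1/K<1$. Choose $\lambda$ with $0<|\lambda|<\Lambda$ and $c_5=c_1$. Then $f_5-f_1=c_1\lambda(H+O(N^{-2}))$ is a constant, and it has the sign of $H$ if $C$ is large.

If $H>0$, then \eqref{tan} and \eqref{chain} show that $(f_1,(f_2)_+,f_3,(f_4)_+)$ is an upper curve on every $(-\infty,T]$. It has $\inf X=\alpha-c_1<\alpha$, and $X,Y\to\infty$ as $t\to\infty$. So Lemma \ref{crit}(b) applies.

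If $H<0$, the same relations show that
\[
\bigl((f_1)_+,\ \min\{f_2,N\},\ (f_3)_+,\ \min\{f_4,N\}\bigr)
\]
is a lower curve on $\RR$, equal to $(0,N,0,N)$ near $-\infty$. So Lemma \ref{crit}(a) applies. In both cases a component satisfies its own inequality trivially where it is truncated, and the truncation only helps in the other inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qto1}]
Let $X_0=-ru_0'/u_0$. Then $X_0'=X_0(X_0+p')$ for $t<0$, and $X_0=a$ for $t\ge0$. For $\nu>0$ the function $W_\nu=rV_\nu'/V_\nu$ solves $W_\nu'=W_\nu(N-\nu X_0-W_\nu)$ and is given by \eqref{rep} with $\nu X_0$ in place of $\delta Y$. Hence it is strictly decreasing in $t$ and in $\nu$, with $W_\nu(-\infty)=N$ and $W_\nu(\infty)=(N-\nu a)_+$.

As $\nu$ runs over $(0,\infty)$, $W_\nu(0)=1/V_\nu(1)$ decreases from $N$ to $0$, and $W_{1/a}(0)>N-1$. So $\mu_*$ is well defined and $\mu_*>1/a$. Also
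\[
I(\nu)=\int_0^\infty(W_\nu-N+1)_+\,dt
\]
is positive, continuous and strictly decreasing on $(1/a,\mu_*)$.

\emph{Upper bounds for $\delta_c$.} Take $\nu<\mu$ and $h,\eta>0$ such that
\[
\omega:=N-q-(q-1)\eta>(N-\nu a)_+ .
\]
Define $L>0$ by $Ne^{-Lh}=(N-p)(1-\nu/\mu)$, and set
\begin{gather*}
X=\frac\nu\mu X_0,\qquad Z=N\min\{1,e^{-L(t+h)}\},\qquad W=W_\nu,\\
Y=\eta\exp\Bigl(-\frac1{q-1}\int_t^\infty(W_\nu-\omega)_+\Bigr).
\end{gather*}
We check that this is a lower curve for large $\delta$. The equation for $W$ holds exactly. For $t<0$ we have $X'/X\ge X+p'$, and for $t>0$ we have $X-a+Z/(p-1)\le0$ by the choice of $L$. Next, $Y\le\eta$ and $Y'/Y\ge\eta-b+W/(q-1)$. The last expression tends to $\eta+q'$ at $-\infty$, so $Y=O(e^{q't})$. The inequality for $Z$ is trivial for $t<-h$, and it holds for $t>-h$ if $\delta Y(-h)\ge N+L$. By Lemma \ref{crit}(a),
\begin{equation}\label{ub}
\delta_c(q,\mu)\le\frac{N+L}\eta\exp\Bigl(\frac1{q-1}\int_{-h}^\infty(W_\nu-\omega)_+\,dt\Bigr).
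\end{equation}

If $a\mu>q$, we take $\nu\in(q/a,\mu)$ and $\eta$ small, and find $\delta_c<\infty$. If $a\mu\le q$, then $\alpha>q/\mu\ge a$ for every $\delta$, so $\delta_c=\infty$ by \eqref{serrin}.

If $\mu>\mu_*$, take $\nu\in(\mu_*,\mu)$ and $h$ with $W_\nu(-h)<N-1$. For any fixed $\eta$ the integral in \eqref{ub} vanishes when $q$ is near $1$. Hence $\delta_c\to0$.

If $1/a<\mu<\mu_*$, take $\eta=1$ and let first $q\to1$, then $h\to0$ and $\nu\to\mu$. This gives $\limsup(q-1)\log\delta_c\le I(\mu)$.

\emph{Lower bound for $\delta_c$.} Let $1/a<\mu<\nu<\mu_*$, and define $T>0$ by $W_\nu(T)=N-1$. Take
\[
\delta=\frac{(N-p)(\nu/\mu-1)}{2b}\,e^{I(\nu)/(q-1)},
\]
which satisfies \eqref{sup} for $q$ near $1$. On $(-\infty,T]$ set
\[
X=\frac\nu\mu X_0,\qquad W=W_\nu,\qquad
Y=2b\exp\Bigl(-\frac1{q-1}\int_t^T(W_\nu-N+1)\Bigr),
\]
and define $Z$ by \eqref{rep}. The equations for $Z$ and $W$ hold exactly, and $Y'/Y\le W/(q-1)-b$. Since $Y$ increases, \eqref{rep} gives $N-\delta Y\le Z\le N$.

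For $t>0$ we have $X'=0$ and $X>a$, so the inequality required of $X$ in an upper curve holds. For $t<0$ it follows from
\[
\delta Y\le(p-1)(\nu/\mu-1)X_0 .
\]
By the choice of $\delta$ this is an equality at $t=0$. It holds for $t<0$ when $q$ is near $1$, because there
\[
Y'/Y\ge(W_\nu(0)-N+1)/(q-1)\ge a+p'\ge X_0'/X_0 .
\]
Lemma \ref{crit}(b) gives $\delta_c\ge\delta$, so $\liminf(q-1)\log\delta_c\ge I(\nu)$. Finally let $\nu\to\mu$.
\end{proof}

The next proposition, proved in the appendix, allows us to carry information from $q$ near $1$ to all $q$.

\begin{proposition}\label{anal}
For fixed $1<p<N$, the function $\delta_c$ is real analytic on the triangle $\Omega=\{(q,\mu):1<q<a\mu<N\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{trans}]
The graph of $\delta_c(q,\cdot)$ is part of the boundary of the region of existence. Let $\mathcal W(q,\mu)$ be the Wronskian, with respect to $\mu$, of the functions $\mu^i\delta_c(q,\mu)^j$, $0\le i,j\le k$. It is analytic on $\Omega$, and $\mathcal W(q,\cdot)\equiv0$ exactly when these functions are linearly dependent.

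Suppose that the values of $q$ in the statement accumulate at $q_0\in(1,N)$. Then $\mathcal W(\cdot,\mu)\equiv0$ for each $\mu\in(q_0/a,N/a)$, so $\mathcal W\equiv0$ on $\Omega$. For every $q\in(1,N)$ we then have a relation
\[
\sum_{j=0}^km_j(q)\,P_{j,q}(\mu)\,\delta_c(q,\mu)^j=0,\qquad q<a\mu<N,
\]
where $m_j\ge0$, $\max_jm_j=1$, and the $P_{j,q}$ are polynomials of degree at most $k$ and norm $1$. Along some sequence $q\to1$ we have $P_{j,q}\to P_j\ne0$ and $(q-1)\log m_j(q)\to l_j\in[-\infty,0]$, with $\max_jl_j=0$.

Let $1/a<\mu<\min\{\mu_*,N/a\}$, and suppose that $\mu$ is not a zero of any $P_j$. By Theorem \ref{qto1}, $q-1$ times the logarithm of the modulus of the $j$th term tends to $l_j+jI(\mu)$. Since the sum vanishes, the largest of these limits is attained for two indices $i\ne j$. Thus $I(\mu)=(l_i-l_j)/(j-i)$ belongs to a finite set. This contradicts the strict monotonicity of $I$.
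\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{anal}]
Fix a point of $\Omega$, so that $q<M<N$ and $Y_*=(M-q)/(q-1)>0$. By Theorem \ref{qto1}, $\delta_c$ is finite. Consider the rest points
\[
E_-=(0,N,0,N),\quad E_0=(\alpha,A,\beta,B),\quad E_+=(a,0,Y_*,N-M)
\]
of \eqref{LV}. We show that for $\delta=\delta_c$ an orbit joins $E_-$ to $E_+$, and then continue it by the implicit function theorem.

\emph{Step 1: a monotone ground state at $\delta_c$.} Scale solutions and ground states so that $\max\{u(0),v(0)\}=1$. Then $|u'|^{p-1},|v'|^{q-1}\le r/N$. By Ascoli's theorem and \eqref{rad}, any sequence of them with $\delta_j\to\delta_c$ has a subsequence converging to a solution or to a ground state, according as the radii stay bounded or tend to infinity. The limit is positive because it is nonnegative and, by \eqref{rad}, strictly decreasing.

Taking $\delta_j\downarrow\delta_c$ and using Proposition \ref{gs}, we obtain a ground state at $\delta_c$. By Remark \ref{mono} there is no solution at $\delta_c$. In particular $\alpha<a$ and $\beta<b$, and the first of these inequalities reads $\delta_cY_*>N$.

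Now take solutions with $\delta_j\uparrow\delta_c$, and let $\Xi_j$ be their orbits. Their radii $R_j$ must tend to infinity, so a subsequence converges to the orbit $\Xi$ of a ground state. Apply Lemma \ref{slide} to $\Xi_j$ and itself, with $S=T-h$, $h>0$ and $T$ close to $\log R_j$. It shows that $\Xi_j'$ lies in the closed orthant $\mathcal O$ with signs $(+,-,+,-)$. The same then holds for $\Xi'$.

Being bounded and monotone, $\Xi$ tends at $+\infty$ to a rest point with $X,Y>0$ and $W\ge N-M>0$. This point is $E_0$ if $Z>0$ there, and $E_+$ otherwise.

\emph{Step 2: the limit is $E_+$.} Suppose it is $E_0$. Then the distance $d_j>0$ from the orbit $\Xi_j$ to $E_0(\delta_j)$ tends to $0$. Let it be attained at $t_j$. Along a subsequence, $(\Xi_j(t+t_j)-E_0(\delta_j))/d_j$ converges to $e^{t\mathcal L}\xi$, where $\mathcal L=F'(E_0)$, and
\[
|e^{t\mathcal L}\xi|\ge1,\qquad e^{t\mathcal L}\mathcal L\xi\in\mathcal O\qquad\text{for all }t\in\RR .
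\]
An eigenvector $\zeta$ of $\mathcal L$ with eigenvalue $\lambda$ satisfies
\begin{align*}
\zeta_2&=-(p-1)(1-\lambda/\alpha)\zeta_1,&\delta\zeta_3&=-(1+\lambda/A)\zeta_2,\\
\zeta_4&=-(q-1)(1-\lambda/\beta)\zeta_3,&\mu\zeta_1&=-(1+\lambda/B)\zeta_4 .
\end{align*}
Hence no component vanishes, and
\[
\Pi(\lambda):=(1-\lambda/\alpha)(1+\lambda/A)(1-\lambda/\beta)(1+\lambda/B)=K>1=\Pi(0).
\]
So $\mathcal L$ is invertible. If $\zeta\in\mathcal O$, all four factors are positive.

The vectors whose whole $e^{t\mathcal L}$-orbit lies in $\mathcal O$ form a closed, pointed, invariant convex cone containing $\mathcal L\xi$. Restrict $\mathcal L$ to the span of this cone. By the Perron--Frobenius theorem for cones, the largest and smallest real parts $\lambda_+,\lambda_-$ of its spectrum are eigenvalues with eigenvectors in the cone. The orbit of $\mathcal L\xi$ stays away from $0$, so $\lambda_-\le0\le\lambda_+$. But $\log\Pi$ is concave on $[\lambda_-,\lambda_+]$, which gives $\Pi(0)\ge K$, a contradiction.

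\emph{Step 3: nondegeneracy.} The points $E_\pm$ do not depend on $\delta$. The eigenvalues at $E_-$ are $p',q',-N,-N$, and those at $E_+$ are $a,Y_*,N-\delta Y_*,M-N$. So the unstable manifold of $E_-$ and the stable manifold of $E_+$ are two-dimensional, and they are analytic jointly with the parameters. Near $\Xi(0)$ they meet a hyperplane transversal to $\Xi'(0)$ in regular analytic arcs $\Gamma_\mp(\theta_\mp;\delta,q,\mu)$. We claim that the derivative of $\Gamma_--\Gamma_+$ with respect to $(\theta_-,\theta_+,\delta)$ is injective, and hence invertible.

Take an element of its kernel, with last component $\epsilon$. We may assume $\epsilon\ge0$. It yields a solution of
\[
\psi'=F'(\Xi)\psi-\epsilon\,(0,YZ,0,0)
\]
which decays exponentially at $\pm\infty$, with $\psi(0)$ parallel to the hyperplane. Put
\[
f=\Bigl(\frac{\psi_1}X,-\frac{\psi_2}Z,\frac{\psi_3}Y,-\frac{\psi_4}W\Bigr),\qquad
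\rho=\Bigl(\frac{X'}X,-\frac{Z'}Z,\frac{Y'}Y,-\frac{W'}W\Bigr).
\]
For every real $c$, the function $h=f+c\rho$ solves
\begin{equation}\label{lin}
\begin{aligned}
h_1'&=Xh_1-\frac{Zh_2}{p-1},&\qquad h_2'&=Y(\delta h_3+\epsilon)-Zh_2,\\
h_3'&=Yh_3-\frac{Wh_4}{q-1},&h_4'&=\mu Xh_1-Wh_4,
\end{aligned}
\end{equation}
with $h_1,h_3\to0$ at $+\infty$ and $h_2,h_4\to0$ at $-\infty$. By variation of constants, $h_1(t)$ and $h_3(t)$ are integrals of $h_2$ and $h_4$ over $(t,\infty)$ against positive kernels. Likewise $h_2(t)$ and $h_4(t)$ are such integrals of $\delta h_3+\epsilon$ and $h_1$ over $(-\infty,t)$.

The same holds for $\rho$, with $\epsilon=0$. Its components are nonnegative, analytic and not identically zero, so these formulas make them positive. They are bounded, with $\rho_1(-\infty)=p'$ and $\rho_2(\infty)=\delta Y_*-N>0$.

Since $f_1'$ and $f_2'-\epsilon Y$ are linear combinations of the $\psi_i$, both $f_1$ and $f_2$ are bounded below. For large $c$ we therefore have $h_1\ge0$ on $(-\infty,0]$ and $h_2\ge0$ on $[0,\infty)$, and so $h_1\ge0$ on $\RR$. Take the least $c$ for which $h_1\ge0$ on $\RR$. Then, in turn, $h_4,h_3,h_2\ge0$.

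Suppose that $\epsilon>0$ or $h_1\not\equiv0$. Then $h_2(t_1)>0$ for some $t_1$. As $h_2'\ge-Zh_2$ and $Z$ is integrable at $+\infty$, we get $h_2\ge\eta\rho_2$ on $[t_1,\infty)$ for some $\eta>0$. Hence $h_1\ge\eta\rho_1$ there. As $h_1'\le Xh_1$ and $X$ is integrable at $-\infty$, $h_1$ has a positive lower bound on $(-\infty,t_1]$. This contradicts the minimality of $c$.

Thus $\epsilon=0$ and $h\equiv0$, that is, $\psi=-c\,\Xi'$. Transversality of the hyperplane gives $\psi=0$, and the claim follows.

\emph{Step 4: conclusion.} The implicit function theorem provides an analytic function $\tilde\delta(q,\mu)$, defined near the given point, for which \eqref{LV} has a positive orbit from $E_-$ to $E_+$. Along it $Z,W<N$, since $Z'<0$ whenever $Z\ge N$, and similarly for $W$. Also $X'/X\to p'$ and $Y'/Y\to q'$ exponentially at $-\infty$. So this orbit is both a lower and an upper curve.

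Lemma \ref{crit}(a) and Remark \ref{mono} give $\delta_c\le\tilde\delta$. Lemma \ref{crit}(c) gives $\delta_c(q,\mu)\ge\tilde\delta(q,\sigma\mu)/\sigma$ for $\sigma>1$ close to $1$. Letting $\sigma\to1$, we obtain $\delta_c=\tilde\delta$.
\end{proof}

\begin{proof}[Proof of the first claim of Remark \ref{cmp}]
Assume \eqref{old} with $\ge$ in place of $>$. The function
\[
\Phi(k)=\frac N{D+N-k}+\frac N{M+N-k}
\]
increases for $k<N+\min\{D,M\}$, and $\Phi(\kappa)=1$.

In the first case of \eqref{old} we may take $p\le q\le2$ and $p<2$. Then $a\ge b$ and $\Phi(N-a)\ge1$. Hence $\kappa\le N-a<p\le k_-$.

In the second case $N\ge3$. Put $k_0=\min\{p',q'\}<2$ and $n_0=N-k_0$. Since $n_0>N-2\ge a,b$, we have $\Phi(k_0)>1$, so $e:=k_0-\kappa>0$. We may assume $D\ge M$. Then $\gamma_2\le\kappa<q'$, which gives $\kappa<q+(2-q)\gamma_2$.

Suppose that $\kappa\ge p+(2-p)\gamma_1$. With $\epsilon=2-p'\in[0,1)$, this gives
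\[
e\le p'-\kappa\le\epsilon(\gamma_1-\kappa)=\epsilon\min\Bigl\{D-\kappa-N,\ \frac{\kappa M}{N-\kappa}\Bigr\}.
\]
(The last equality holds because, for fixed $\kappa$, the first entry $N^2/(M-\kappa)-N$ decreases in $M$, the second increases, and they agree at $M=N$.) Since $M\le\kappa+N$, $\kappa<2$ and $N-\kappa>a,b$, we get $e\le D-M$ and $e\le2\epsilon\min\{\delta,\mu\}$. Also $n_0-a\ge N\epsilon\ge3\epsilon$ and $n_0-b\ge\epsilon$. Therefore
\[
n_0\mu-k_0\ge M-\kappa+\frac e2>0,\qquad n_0\delta-k_0\ge D-\kappa-\frac e2>0 .
\]
The product of the left-hand sides is at least $N^2+\frac e2(D-M-\frac e2)>N^2$. This means that $\frac N{\delta+1}+\frac N{\mu+1}<n_0$, contrary to the assumption. Hence $\kappa<k_-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

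\bibitem{BG} M.-F. Bidaut-V\'eron and H. Giacomini, \emph{A new dynamical approach of Emden--Fowler equations and systems}, Adv. Differential Equations \textbf{15} (2010), 1033--1082; arXiv:1001.0562.

\bibitem{CFM} Ph. Cl\'ement, D. G. de Figueiredo and E. Mitidieri, \emph{Positive solutions of semilinear elliptic systems}, Comm. Partial Differential Equations \textbf{17} (1992), 923--940.

\bibitem{CFMT} Ph. Cl\'ement, J. Fleckinger, E. Mitidieri and F. de Th\'elin, \emph{Existence of positive solutions for a nonvariational quasilinear elliptic system}, J. Differential Equations \textbf{166} (2000), 455--477.

\bibitem{CGGM} Ph. Cl\'ement, M. Garc\'{\i}a-Huidobro, I. Guerra and R. Man\'asevich, \emph{On regions of existence and nonexistence of solutions for a system of $p$-$q$-Laplacians}, arXiv:math/0605284 (2006).

\bibitem{CMM} Ph. Cl\'ement, R. Man\'asevich and E. Mitidieri, \emph{Positive solutions for a quasilinear system via blow up}, Comm. Partial Differential Equations \textbf{18} (1993), 2071--2106.

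\bibitem{MNP} L. Maia, G. Nornberg and F. Pacella, \emph{Existence, nonexistence and uniqueness for Lane--Emden type fully nonlinear systems}, arXiv:2107.05536 (2021).

\bibitem{Mi} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations \textbf{18} (1993), 125--151.

\bibitem{O} M. \^Otani, \emph{Existence and nonexistence of nontrivial solutions of some nonlinear degenerate elliptic equations}, J. Funct. Anal. \textbf{76} (1988), 140--159.

\bibitem{PV} L. A. Peletier and R. C. A. M. van der Vorst, \emph{Existence and nonexistence of positive solutions of nonlinear elliptic systems and the biharmonic equation}, Differential Integral Equations \textbf{5} (1992), 747--767.

\end{thebibliography}
\end{document}
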